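# Quantum Behavior of a Nearly Projective Measurement Apparatus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measurement is Gaussian when its pre-measurement state is exactly pure and has an exactly non-negative Wigner representation. We determine what remains of this statement when both conditions hold only up to an error $\varepsilon$. For an apparatus acting on $n$ optical modes, we show that the largest possible infidelity with the Gaussian projective measurements is $\min\{1,n^2/\ln(1/\varepsilon)\}$, up to absolute constant factors. No assumption is made on the energy, the squeezing or the rank of the state. This is a robust Hudson theorem for continuous variables, of optimal order in both $\varepsilon$ and $n$. We deduce limits on the fidelity of detectors and of conditional preparations, and we illustrate them with the avalanche photodiode and the homodyne detection.

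## I. Introduction

Detector tomography [1] reconstructs the elements of the positive operator valued measure (POVM) of an apparatus. In the retrodictive approach [2], each element, once normalized, is a quantum state. Amri [3], and then Amri, Laurat and Fabre [4], used this *pre-measurement state* to define the projectivity, the non-classicality, the fidelity and the non-Gaussian character of a measurement. They linked these properties through Hudson's theorem [5,6]: a projective measurement with a non-negative Wigner representation is Gaussian.

However, no real detector is exactly projective, and no experiment establishes exact positivity. Negativity can now be certified directly on detectors [7], but a quantitative form of the link has been missing. Mandilara, Karpov and Cerf [8] bounded the non-Gaussianity of one-mode Wigner-positive states in terms of their purity and covariance matrix. Their bounds do not reduce to Hudson's theorem at unit purity, and they left tighter bounds and the multimode case open. Gross, Nezami and Walter [9] proved a robust Hudson theorem for pure states of qudits of odd dimension. Their bound is linear in the negativity and independent of the number of qudits. Such a linear law is impossible for light, since weak cubic phase states have an exponentially small negativity, as shown for one mode by Arnhem *et al.* [10]. We know of no earlier bound that forces *every* nearly pure, nearly Wigner-positive optical state to be nearly Gaussian.

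The aim of this paper is to prove such a bound, and to show that its dependence on the error and on the number of modes cannot be improved.

## II. States and Wigner representations

We first collect some standard facts [11]. A point of the phase space of $n$ modes is $\beta=(x+ip)/\sqrt2\in\mathbb C^n$. Let $D(\beta)$ be the displacement operator, $P$ the parity, and $P_\beta=D(2\beta)P$. For a trace-class operator $A$ we set

$$
w_A(\beta)=\mathrm{Tr}\{AP_\beta\},\qquad d\lambda=(2/\pi)^n\,d^{2n}\beta ,
$$

so that $w_\rho\,d\lambda$ is the usual Wigner distribution of a state $\rho$. The function $w_A$ is continuous, vanishes at infinity, and satisfies

$$
|w_A|\le\|A\|_1,\qquad \mathrm{Tr}\{AB\}=2^n\!\int w_Aw_B\,d\lambda . \tag{1}
$$

Gaussian unitaries act on $w_A$ by affine symplectic changes of variables, and every such change is obtained in this way. The Husimi function is

$$
Q_\rho(\alpha)=\langle\alpha|\rho|\alpha\rangle=2^n\!\int w_\rho(\beta)\,e^{-2|\beta-\alpha|^2}d\lambda(\beta),\qquad \int e^{-2|\beta|^2}d\lambda=1. \tag{2}
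$$

We write $w^\pm=\max(\pm w,0)$. If $w_\rho^-$ is integrable, then $\int w_\rho\,d\lambda=1$. Indeed, with $N$ the photon number, (1) gives $\int w_\rho e^{-2s|\beta|^2}d\lambda=(1+s)^{-n}\mathrm{Tr}\{\rho\,[(1-s)/(1+s)]^N\}$, and we let $s\to0$ by monotone convergence.

## III. Projectivity, non-classicality and non-Gaussian character

### A. Three properties of a response

A response with a POVM element $\Pi$ of finite trace has the pre-measurement state $\rho=\Pi/\mathrm{Tr}\,\Pi$. We describe it by

$$
\mu(\rho)=\mathrm{Tr}\,\rho^2,\qquad \nu(\rho)=\int w_\rho^-\,d\lambda,\qquad \delta(\rho)=1-\sup_g\,\langle g|\rho|g\rangle ,
$$

where $g$ runs over the pure Gaussian states. Here $\mu$ is the *projectivity* of Ref. [3], and the negative volume $\nu$ [12] measures the *non-classicality*. The quantity $\delta$ measures the *non-Gaussian character* through the *fidelity* with the best Gaussian projective measurement. All three are invariant under Gaussian unitaries.

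Reference [3] suggests instead the relative entropy to the Gaussian state with the same moments. That quantity cannot be bounded in terms of $\mu$ and $\nu$. The state $(1-\frac\varepsilon2)|0\rangle\langle0|+\frac\varepsilon2|\alpha\rangle\langle\alpha|$ has $\mu\ge1-\varepsilon$ and $\nu=0$, but this relative entropy diverges as $|\alpha|\to\infty$.

### B. The link between them

For $0<\varepsilon<1$, put $L=\ln(1/\varepsilon)$ and

$$
\Delta_n(\varepsilon)=\sup\{\delta(\rho):\ \mu(\rho)\ge1-\varepsilon,\ \nu(\rho)\le\varepsilon\}.
$$

**Main result.** *There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $0<\varepsilon<1$,*

$$
c\,\min\Big\{1,\frac{n^2}{L}\Big\}\ \le\ \Delta_n(\varepsilon)\ \le\ C\,\min\Big\{1,\frac{n^2}{L}\Big\}. \tag{3}
$$

*The lower bound remains true if the supremum is restricted to $\mu=1$, and also if it is restricted to $\nu=0$.*

The limit $\varepsilon\to0$ gives back the statement of Refs. [3,4]. We obtain the upper bound from a statement about vectors.

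**Stability of a pure state.** *There is an absolute constant $C_0$ with the following property. Let $\Psi=|\psi\rangle\langle\psi|$ be a pure state and $\rho$ a state such that*

$$
\|\rho-\Psi\|_1\le2\varepsilon,\qquad \nu(\rho)\le\varepsilon. \tag{4}
$$

*If $L\ge C_0n^2$, then*

$$
\delta(\psi)\le 226\,n^2/L. \tag{5}
$$

To deduce the upper bound in (3), note that the largest eigenvalue of $\rho$ is at least $\mu\ge1-\varepsilon$. The corresponding eigenvector $\psi$ satisfies (4), and $\delta(\rho)\le\delta(\psi)+\varepsilon\le227n^2/L$. For $L<C_0n^2$ we simply use $\delta\le1$. We can therefore take $C=\max(C_0,227)$.

In Secs. IV and V we assume $L\ge C_0n^2$, and all constants in $O(\cdot)$ are absolute. Any inequality of the form $e^{O(n^2)}\varepsilon^b\le1$, with a fixed $b>0$, then holds once $C_0$ is large enough. We use finitely many such inequalities without further comment.

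## IV. How Gaussian must an apparatus be?

We assume (4) and write $w=w_\rho$. By (1), we have $|w|\le1$ and $|w-w_\psi|\le2\varepsilon$.

Hudson's argument shows that the Bargmann function has no zeros. Here we can exclude zeros only in a finite ball, which we must first locate and outside of which we have no information. Both difficulties are resolved by a convexity property of $w$.

### A. A midpoint inequality

*For all points $a,b$ of the phase space,*

$$
|w(a)\,w(b)|\le w\Big(\frac{a+b}2\Big)^2+\xi,\qquad \xi=2^{n+4}\varepsilon. \tag{6}
$$

Set $\Gamma(a,b)=\mathrm{Tr}\{\rho P_a\rho P_b\}$. We have

$$
\Gamma(m+u,m-u)=2^n\!\int w(m+v)\,w(m-v)\,e^{8i\,\mathrm{Im}(u\cdot v^*)}\,d\lambda(v). \tag{7}
$$

For pure states this is the known interference formula [13]. To check it in general, displace $m$ to the origin. The left side is then the trace of the product of $D(2u)\rho D(2u)$ and $P\rho P$. These operators are represented by $e^{8i\,\mathrm{Im}(u\cdot v^*)}w(v)$ and $w(-v)$, and (1) gives (7).

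For real numbers $s,s'\in[-1,1]$ we have $|ss'|\le ss'+2s^-+2s'^-$. With $m=(a+b)/2$, Eq. (7) therefore gives

$$
|\Gamma(a,b)|\le\Gamma(m,m)+2^{n+2}\varepsilon .
$$

Moreover, $\mathrm{Tr}\{\Psi P_a\Psi P_b\}=w_\psi(a)w_\psi(b)$. Replacing $\rho$ by $\Psi$ in one factor at a time shows that $|\Gamma(a,b)-w(a)w(b)|\le8\varepsilon$ for all $a,b$. Since $16+2^{n+2}\le2^{n+4}$, this proves (6).

### B. The convex core of the Wigner representation

Call a level $t$ *admissible* if $\sqrt{16n\xi}\le t\le2^{-n-3}$. Let $K$ be the convex hull of the compact set $\{|w|\ge t\}$.

*For an admissible $t$, the set $K$ is a convex body, and*

$$
w\ge\frac t2\ \text{ on }K,\qquad 2^n\!\int_{K^c}w^2d\lambda\le2^{n+1}t,\qquad 2^n\!\int_Kw^2d\lambda\ge\frac12 . \tag{8}
$$

Outside $K$ we have $|w|<t$. Since $\int|w|\,d\lambda=1+2\nu\le2$, the second inequality follows. The third follows from the second and from $\mu(\rho)\ge3/4$. In particular, $K$ has positive volume.

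For the first inequality, we use a dyadic argument of the kind used for approximately convex functions [14]. Suppose that $|w|\ge s$ at both ends of a segment, and that $\kappa=\xi/s^2\le1/4$. Each dyadic point of the segment is the midpoint of an end and of a dyadic point of an earlier generation. If $|w|\ge(1-2\kappa)s$ at the earlier point, then (6) gives, at the new point,

$$
w^2\ge(1-3\kappa)s^2\ge(1-2\kappa)^2s^2 .
$$

By induction and continuity, $|w|\ge s-2\xi/s$ on the whole segment.

By Carathéodory's theorem, every point of $K$ is a convex combination of $2n+1$ points where $|w|\ge t$. It is thus reached in $2n$ segment steps. While the level stays above $t/2$, we have $\kappa\le1/4$ and each step loses at most $4\xi/t$. The total loss is at most $8n\xi/t\le t/2$, so $|w|\ge t/2$ on $K$.

As $K$ is connected, $w$ has a constant sign there. A negative sign would give $2^n\int_Kw^2d\lambda\le2^n\varepsilon<1/2$, which is excluded. This proves (8).

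We will use the following consequence. If $0\le f\le1$ and $\int f\,d\lambda\le1$, then

$$
\int w_\psi f\,d\lambda\ \ge\ \int w^+f\,d\lambda-3\varepsilon\ \ge\ \frac t2\int_Kf\,d\lambda-3\varepsilon. \tag{9}
$$

### C. A first overlap with a Gaussian state

*The fidelity $F=1-\delta(\psi)$ satisfies*

$$
F\ge e^{-O(n^2)}. \tag{10}
$$

Take $t=2^{-n-3}$. By John's theorem [15], $K$ contains an ellipsoid $E$ and is contained in the dilate of $E$ by the factor $2n$ about its center. By Williamson's theorem [16], after a Gaussian unitary we may assume that $E=\{\sum_j|\beta_j|^2/r_j^2\le1\}$. Then $|\beta_j|\le2nr_j$ on $K$.

Fix $\beta_j$. As a function of the other variables, $w$ represents the partial trace $\mathrm{Tr}_j\{\rho P_{\beta_j}\}$, whose trace norm is at most 1. By (1), the integral of $2^{n-1}w^2$ over these variables is at most 1. A one-mode disc of radius $2nr_j$ has measure $8n^2r_j^2$, so (8) gives $1/2\le16n^2r_j^2$.

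Hence $K$ contains the ball of radius $a=1/(6n)$, whose measure is $(2a^2)^n/n!$. Equations (2) and (9) now give

$$
F\ge Q_\psi(0)\ge2^n\Big[\frac t2\,e^{-2a^2}\frac{(2a^2)^n}{n!}-3\varepsilon\Big]\ge e^{-O(n^2)} .
$$

### D. A ball without zeros

The supremum defining $F$ is attained. Indeed, when the covariance matrix or the displacement of $g$ goes to infinity, its overlap with each coherent state tends to zero, so $g$ tends weakly to zero. We apply a Gaussian unitary that sends a maximizer to the vacuum, and we keep this frame until the end of the section.

Write $Q=Q_\psi$, and let $p_k$ be the probability of $k$ photons in $\psi$. Then $Q\le Q(0)=F=p_0$. Stationarity of the overlap under all displacements and all squeezings gives $p_1=p_2=0$.

For a given $\alpha$, we apply (9) to

$$
f(\beta)=e^{-2|\alpha|^2-2|\beta|^2}\,(e^s-1-s),\qquad s=4\,\mathrm{Re}(\alpha^*\!\cdot\beta).
$$

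We have $0\le f\le1$, because $0\le e^s-1-s\le e^{|s|}$ and $|s|\le2|\alpha|^2+2|\beta|^2$. Also, $\int f\,d\lambda=1-e^{-2|\alpha|^2}$. The term linear in $s$ contributes a derivative of $Q$ at the origin, which vanishes. Therefore

$$
Q(\alpha)\ge Fe^{-2|\alpha|^2}-3\cdot2^n\varepsilon .
$$

By (10), $Q$ has no zero in the ball $|\alpha|\le R$, where $R^2=L/3$.

We now pass from the absence of zeros to estimates on Taylor coefficients, as in quantitative versions of the Marcinkiewicz theorem [17]. The Bargmann function $B(\alpha)=e^{|\alpha|^2/2}\langle\psi|\alpha\rangle$ is entire, and $Q=|B|^2e^{-|\alpha|^2}$. In the ball we can write $B=B(0)e^h$, with $h$ holomorphic and $h(0)=0$. Since $p_1=p_2=0$, the homogeneous expansion $h=\sum_kh_k$ starts at degree 3. Since $Q\le F$, we have $\mathrm{Re}\,h\le R^2/2$.

Carathéodory's inequality states that if $\sum_{k\ge1}c_ku^k$ has real part at most $M$ for $|u|<R$, then $|c_k|\le2M/R^k$. Applied on each complex line, it gives $|h_k(\alpha)|\le R^{2-k}|\alpha|^k$, and so

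$$
|h(\alpha)|\le\frac{|\alpha|^3}{R-|\alpha|}.
$$

Put $r=R/15$, so that $r^2=L/675$. For $|\alpha|\le r$, Cauchy's estimate on discs of radius $|\alpha|/2$ centered at $\alpha$ bounds the complex gradient $\partial h$ by $\frac{15}2|\alpha|^2/R$. We conclude that

$$
|\partial B(\alpha)|\le\frac{|\alpha|^2}{2r}\,|B(\alpha)|,\qquad Q(\alpha)\le e^{-|\alpha|^2/2}\qquad(|\alpha|\le r). \tag{11}
$$

### E. Localization of the state

It remains possible that most of $\psi$ lies far outside this ball. We now exclude this.

*If $X$ has the probability density $Q/\pi^n$, then*

$$
\Pr(|X|>r)\le1/L. \tag{12}
$$

Put $r_1=r/6$ and $t=e^{-r_1^2/16}$. This $t$ is a fixed small power of $\varepsilon$, so it is admissible. Let $K$ be the corresponding core in the present frame, and let $\gamma=\int_Ke^{-2|\beta|^2}d\lambda$. By (2), we have $F\le2^n(\gamma+t+2\varepsilon)$, and (10) gives $\gamma\ge e^{-O(n^2)}$.

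If $b\in K$, then $K$ contains $(b+K)/2$, so

$$
\int_Ke^{-2|\beta-b/2|^2}d\lambda(\beta)\ge4^{-n}\!\int_Ke^{-|y|^2/2}d\lambda(y)\ge4^{-n}\gamma .
$$

By (9), it follows that $Q(b/2)\ge e^{-O(n^2)}t-3\cdot2^n\varepsilon>t^2$. On the other hand, (11) gives $Q(b/2)\le t^2$ when $|b|=r_1$. Thus the connected set $K$ does not meet the sphere $|b|=r_1$. It cannot lie outside this sphere, since we would then have $\gamma\le2^ne^{-r_1^2}=2^nt^{16}$. Hence $K$ lies inside it.

Let $Y$ have the probability distribution $2^nw_\psi^2\,d\lambda$. By (8), (1) and (4),

$$
\Pr(|Y|>r_1)\le2^{n+2}t+8\varepsilon^2 .
$$

To transfer this estimate to $X$, we use (1) to compute $\langle m+u|\Psi|m-u\rangle$. This gives

$$
Q(m+u)\,Q(m-u)=\Big|2^n\!\int w_\psi(m+\beta)\,e^{-2|\beta|^2}e^{4i\,\mathrm{Im}(\beta\cdot u^*)}d\lambda(\beta)\Big|^2 .
$$

By Plancherel's theorem, the integral over $u$ is $4^n\int w_\psi(m+\beta)^2e^{-4|\beta|^2}d^{2n}\beta$. The change of variables $(m,u)\mapsto(m+u,m-u)$ has Jacobian $4^n$. Consequently, if $X'$ is an independent copy of $X$, the midpoint $(X+X')/2$ is distributed as $Y+Z$, where $Z$ is independent of $Y$ and has density $(4/\pi)^ne^{-4|\beta|^2}$. Markov's inequality gives $\Pr(|Z|>r_1)\le2^ne^{-2r_1^2}=2^nt^{32}$.

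With a third independent copy, we have

$$
X=\tfrac12(X+X')+\tfrac12(X+X'')-\tfrac12(X'+X'').
$$

If $|X|>6r_1=r$, one of these three midpoints has norm greater than $2r_1$. Therefore

$$
\Pr(|X|>r)\le3\,(2^{n+2}t+8\varepsilon^2+2^nt^{32})\le\sqrt t\le1/L .
$$

### F. Counting the photons

Let $B=\sum_kB_k$ be the homogeneous expansion, and let $d\omega=\pi^{-n}e^{-|\alpha|^2}d^{2n}\alpha$. Then $\int|B_k|^2d\omega=p_k$ and $\int|\partial B_k|^2d\omega=kp_k$. Homogeneous holomorphic polynomials of different degrees are orthogonal on every sphere centered at the origin. Under the weight given by one of degree $k$, the variable $|\alpha|^2$ has the Gamma law of shape $n+k$.

Let $U_j$ be a Gamma variable of shape $j$, and let $G_j=\Pr(U_j\le r^2)$, which decreases with $j$. We obtain

$$
M:=\sum_kkp_kG_{n+k}\ \le\ \sum_{k\ge1}kp_kG_{n+k-1}=\int_{|\alpha|\le r}|\partial B|^2d\omega<\infty .
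$$

For $j=n+k$, we also have

$$
\mathbb E[U_j^2;\,U_j\le r^2]\le j\min(j+1,r^2)\,G_j\le\big[n(n+1)+k(n+r^2)\big]G_j .
$$

The gradient estimate in (11) then gives

$$
M\le\frac1{4r^2}\int_{|\alpha|\le r}|\alpha|^4|B|^2d\omega\le\frac{n(n+1)+(n+r^2)M}{4r^2}.
$$

Since $n\le r^2$, we get $M\le n(n+1)/(2r^2)\le675\,n^2/L$. Finally, using $p_1=p_2=0$ and (12),

$$
\delta(\psi)=\sum_{k\ge3}p_k\le\frac M3+\sum_kp_k(1-G_{n+k})=\frac M3+\Pr(|X|>r)\le\frac{226\,n^2}L .
$$

This proves (5), and with it the upper bound in (3).

## V. How non-Gaussian can an apparatus be?

### A. Cubic phase states

Let $T(x)=T(x,x,x)$ be a real cubic form on $\mathbb R^n$ whose symmetric trilinear form satisfies

$$
|T(a,b,c)|\le\tau|a||b||c|,\qquad \tau^2=\frac1{1152\,L}.
$$

We consider the state $\psi_T(x)=\pi^{-n/4}e^{-|x|^2/2+iT(x)}$. For one mode, its Wigner function is an Airy function, and its negativity is estimated in Ref. [10]. We need an estimate that is uniform in $n$, and a form $T$ that uses all the modes efficiently.

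Let $y$ be any centered Gaussian vector with covariance at most the identity. Since $\mathbb E\,T(y)=0$, the Gaussian Poincaré inequality gives

$$
\mathbb E\,T(y)^2\le\mathbb E|\nabla T(y)|^2\le9\tau^2\,\mathbb E|y|^4\le27\tau^2n^2 . \tag{13}
$$

### B. Non-classicality

*The state $\psi_T$ satisfies*

$$
w_{\psi_T}^-(\beta)\le e^{O(n)}\,\varepsilon^2\,e^{-|\beta|}. \tag{14}
$$

From $w_\psi=\int\psi(x+y)\psi^*(x-y)e^{-2ip\cdot y}dy$, we find $w_{\psi_T}=e^{-|x|^2}A(q)$, where

$$
q=p-\nabla T(x),\qquad A(q)=\pi^{-n/2}\!\int e^{-|y|^2+2iT(y)-2iq\cdot y}\,dy .
$$

Put $u_0=1/(12\tau)$, so that $u_0^2=8L$. For real $u$ with $|u|\le u_0$, we have $|y|^2+6T(y,y,u)\ge|y|^2/2$. We may therefore shift the contour from $y$ to $y+iu$:

$$
A(q)=\pi^{-n/2}e^{|u|^2+2T(u)+2q\cdot u}\!\int e^{-|y|^2-6T(y,y,u)}\,e^{2iT(y)-2iy\cdot[q+u+\nabla T(u)]}\,dy . \tag{15}
$$

Suppose first that $|q|\le3u_0/4$. The map $u\mapsto-q-\nabla T(u)$ sends the ball $|u|\le u_0$ into itself, so it has a fixed point. With this choice of $u$, Eq. (15) is a positive multiple of $\mathbb E\cos2T(y)$, where $y$ is a centered Gaussian vector with covariance at most the identity. By (13), this expectation is at least $1-54\tau^2n^2>0$. Thus $A(q)>0$.

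Suppose now that $|q|>3u_0/4$, and take $u=-u_0q/|q|$. Since $u_0\ge9$, Eq. (15) gives

$$
|A(q)|\le2^{n/2}e^{\frac76u_0^2-2u_0|q|}\le2^{n/2}e^{-\frac49u_0|q|}\le2^{n/2}e^{-u_0^2/4-|q|}=2^{n/2}\varepsilon^2e^{-|q|}.
$$

Together with $|\beta|\le|x|+|q|+3\tau|x|^2\le|q|+|x|^2+\frac12$, this proves (14).

The negativity can be removed by a small admixture, a device also used in Refs. [18,19]. Define

$$
\sigma=\frac1{\mathcal Z}\int e^{-|\alpha|}\,|\alpha\rangle\langle\alpha|\,d\lambda(\alpha),\qquad \mathcal Z=\frac{2^n(2n)!}{n!}=e^{O(n^2)} .
$$

The triangle inequality and Jensen's inequality give $w_\sigma(\beta)\ge\mathcal Z^{-1}e^{-|\beta|-\sqrt{n/2}}$. Hence (14) implies $w_{\psi_T}^-\le\frac\varepsilon2w_\sigma$. We obtain two states allowed in the definition of $\Delta_n(\varepsilon)$:

1. the state $\psi_T$, with $\mu=1$ and $\nu\le\varepsilon/2$;
2. the state $\rho_T=(1-\frac\varepsilon2)|\psi_T\rangle\langle\psi_T|+\frac\varepsilon2\sigma$, with $\mu\ge1-\varepsilon$ and $\nu=0$.

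### C. Non-Gaussian character

Let $x$ be a Gaussian vector with covariance $I/2$. Write $T=H+\ell$, where $H$ is the Hermite component of degree 3 and $\ell$ is linear, and put $v=\mathbb E\,H(x)^2$.

*We have $\delta(\psi_T)\ge v/6$.*

We use the invariance of three copies of a Gaussian state, on which the test of Ref. [20] is based. The $3\times3$ matrix $O_{ab}=\frac23-\delta_{ab}$ is an orthogonal involution that fixes $(1,1,1)$. Let $U$ be the unitary involution that applies $O$ to the positions $(x_1,x_2,x_3)$ of three copies.

For a pure Gaussian state $g$, the wave function of $g^{\otimes3}$ depends only on $\sum_ax_a$ and $\sum_ax_ax_a^{\mathsf T}$. It is therefore fixed by $U$, and $U\ge2(|g\rangle\langle g|)^{\otimes3}-1$. Taking the expectation in $\psi_T^{\otimes3}$ and optimizing over $g$, we get

$$
\mathbb E\cos\Xi\ge1-6\,\delta(\psi_T),\qquad \Xi=\sum_a\big[H((Ox)_a)-H(x_a)\big],
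$$

where the $x_a$ are independent copies of $x$. The linear parts have canceled.

We use two standard facts on Gaussian polynomials [21]. Mehler's formula gives $\mathbb E[H((Ox)_a)H(x_b)]=O_{ab}^3v$. Since $\sum_{a,b}O_{ab}^3=5/3$, we find $\mathbb E\,\Xi^2=8v/3$, which is at most $1/243$ by (13). Hypercontractivity in degree 3 gives $\mathbb E\,\Xi^4\le729(\mathbb E\,\Xi^2)^2$. Hence

$$
1-\mathbb E\cos\Xi\ge\tfrac12\mathbb E\,\Xi^2-\tfrac1{24}\mathbb E\,\Xi^4\ge\tfrac38\mathbb E\,\Xi^2=v ,
$$

as claimed.

It remains to choose $T$. For $n\le2$, we take $\tau$ times the cube of the first coordinate, which gives $v=3\tau^2/4$.

For $n\ge3$, we put $m=\lfloor n/3\rfloor\ge n/5$ and use the classical random-sign construction. Let $S(a,b,c)=\sum_{i,j,k\le m}s_{ijk}a_ib_jc_k$, with independent uniform signs $s_{ijk}$. For unit vectors, Hoeffding's inequality gives $\Pr(|S(a,b,c)|>5\sqrt m)\le2e^{-25m/2}$. The unit sphere has a $\frac16$-net with at most $13^m$ points, and the norm of $S$ is at most twice its maximum on triples of points of this net. Since $2\cdot13^{3m}e^{-25m/2}<1$, some choice of signs gives a norm at most $10\sqrt m$.

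With these signs, we set $T=\tau S(x',x'',x''')/(10\sqrt m)$, where $x',x'',x'''$ are disjoint blocks of $m$ coordinates. Its symmetric trilinear form is an average of six forms of norm at most $\tau$. Moreover, $T=H$ and $v=\tau^2m^2/800$.

In all cases $v\ge\tau^2n^2/20000$. Since $\delta(\rho_T)\ge\delta(\psi_T)-\varepsilon/2$, there is an absolute constant $c_1>0$ such that

$$
\delta(\psi_T)\ge c_1n^2/L,\qquad \delta(\rho_T)\ge c_1n^2/L. \tag{16}
$$

This proves the lower bound in (3), with either restriction, when $L\ge C_0n^2$. For smaller $L$, the states constructed at $L=C_0n^2$ are still allowed, and they have $\delta\ge c_1/C_0$. The main result is established.

## VI. Behavior of a measurement apparatus

### A. Fidelity with a projective measurement

Suppose that an apparatus is designed to check a non-Gaussian target state $\varphi$. Its fidelity in the sense of Ref. [3] is $\mathcal F=\langle\varphi|\rho|\varphi\rangle$.

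*Every response satisfies*

$$
\max\{1-\mathcal F,\ \nu(\rho)\}\ \ge\ \exp\Big[-\frac{2Cn^2}{\delta(\varphi)}\Big]. \tag{17}
$$

Indeed, if the left side is at most some $\theta\in(0,1)$, then $\|\rho-|\varphi\rangle\langle\varphi|\|_1\le2\sqrt\theta$. Condition (4) holds with $\varepsilon=\sqrt\theta$, so $\delta(\varphi)\le2Cn^2/\ln(1/\theta)$.

The exponent in (17) has the optimal order. For $\varphi=\psi_T$ and $\rho=\rho_T$, Eq. (16) shows that the left side is at most $\exp[-c_1n^2/\delta(\varphi)]$.

### B. Conditional preparation

When one part of a Gaussian resource is measured, the Wigner representation of the conditioned state is an integral of the product of those of the resource and of the POVM element [3]. If the latter is non-negative, the conditioned state has $\nu=0$.

Equation (17) then shows that its infidelity with an $n$-mode target $\varphi$ is at least $\exp[-2Cn^2/\delta(\varphi)]$. This bound does not depend on the squeezing of the resource, on the number of measured modes, or on the probability of success. It also covers POVM elements of infinite trace, such as those of the homodyne detection, which have no normalized pre-measurement state.

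### C. Avalanche photodiode and homodyne detection

For an avalanche photodiode of efficiency $\eta$, the response "off" has a thermal pre-measurement state with $\mu=\eta/(2-\eta)$ and $\nu=0$ [3]. Its largest eigenvalue is $\eta$ and belongs to the vacuum. Hence $\delta=1-\eta=(1-\mu)/(1+\mu)$. This response approaches a Gaussian projective measurement linearly in $1-\mu$, much faster than the worst case in (3).

The worst case is realized by an ideal double homodyne detection with a non-Gaussian ancilla, the kind of apparatus used in Ref. [22]. When the ancilla is prepared in the transpose of $\rho_T$, the POVM is

$$
\Pi(d\alpha)=D(\alpha)\,\rho_T\,D(\alpha)^\dagger\,d^{2n}\alpha/\pi^n .
$$

*Every* response of this apparatus has a non-negative Wigner representation and a projectivity of at least $1-\varepsilon$. Yet every response has an infidelity of at least $c_1n^2/L$ with all Gaussian projective measurements.

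## VII. Conclusion

We have turned the exact link between projectivity, Wigner positivity and the Gaussian character of a measurement into the two-sided estimate (3), valid for every error and every number of modes. An apparatus that is nearly projective and nearly Wigner-positive is always nearly Gaussian. However, guaranteeing a small infidelity $\delta$ from these two properties alone requires an error that is exponentially small in $n^2/\delta$. This contrasts with the linear, size-independent law for qudits [9].

The constants in our proofs are far from optimal, so the result fixes the scaling and does not provide numerical thresholds for present experiments. The best constants remain to be determined, even for one mode.
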